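# Reaction times in a Keller–Segel target model: non-symmetric data and a square-root law

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kiselev, Nazarov, Ryzhik and Yao studied a planar model in which a diffusing species, starting at distance $L$, is attracted with strength $\gamma$ to an immobile target and reacts with it. For radial data and strong reaction they bounded the half-time of the target by $C(L^2/\gamma+\log\gamma)$. We remove the symmetry assumption and the term $\log\gamma$, and we give a bound for every reaction strength. We also prove lower bounds. For radial data with $L^2\gtrsim\gamma$, and a mass ratio at most exponential in $\gamma$, the half-time is comparable to $L^2/\gamma+\sqrt\gamma/(\epsilon M)$. Here $\epsilon$ is the reaction coefficient and $M$ is the mobile mass.

## 1. Introduction

We consider the system
$$
\partial_tu=\Delta u-\chi\nabla\cdot\big(u\nabla(-\Delta)^{-1}v\big)-\epsilon uv,\qquad \partial_tv=-\epsilon uv\qquad\text{in }\mathbb R^2,\tag{1}
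$$
with $\chi,\epsilon>0$. The initial target is $v_0=m\eta$, where $\eta\ge0$ is smooth, supported in the closed unit disc, and $\int\eta=1$. Any compactly supported target reduces to this case by the scaling $(u,v)\mapsto R^2(u,v)(Rx,R^2t)$, which preserves (1) and both masses. The datum $u_0\ge 0$ is a Schwartz function.

Fix $\alpha\in(0,1)$. The time needed for a fraction $\alpha$ of the target to react is
$$
\tau=\inf\Big\{t:\int v(x,t)\,dx\le(1-\alpha)m\Big\}.
$$
With $M$ denoting the available mass of $u_0$, set
$$
\Gamma=\chi m,\qquad \lambda=\epsilon M,\qquad \Lambda=\min\Big\{\frac\lambda\Gamma,\frac Mm\Big\},\qquad \nu=\frac{(1-\alpha)\Gamma}{4\pi}.
$$
Our upper bounds assume
$$
L\ge1,\qquad\int_{B_L}u_0\ge M\ge4m,\qquad \nu\ge8.\tag{H}
$$

### Previous results

In [KNRY] the target is $\theta$ times a smoothed indicator of the unit disc, and $\gamma=\chi\theta$. Thus $m\approx\pi\theta$, $\Gamma\approx\pi\gamma$, and their half-time is $\tau$ with $\alpha\approx1/2$. Their Theorem 1.1 gives
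$$
\tau\lesssim L^2/\gamma+\log\gamma
$$
under the following assumptions:

- both data are radial, and $u_0$ has little mass on the target;
- $\chi\gamma/\epsilon\ge c>0$;
- $\gamma$, $M/\theta$ and $\lambda/\gamma$ are sufficiently large, depending on $c$.

Under the same assumptions, their Theorem 7.3 shows that a quarter of the target reacts by time $CL^2/\gamma$. A remark after it sketches how to reach one half in an additional time of order one.

Their argument makes $u$ react as it passes through the target on its way to the centre, and this needs symmetry. In Section 9 they argue that non-radial data will over-concentrate near the centre and lose essential extra time. For $\lambda\ll1$ they give the heuristic $\tau\sim L^2/\gamma+1/\lambda$, with the warning that over-concentration may make $\tau$ longer. They prove no lower bound in the presence of chemotaxis.

Gong and Kiselev [GK] treated the one-dimensional problem without symmetry. An, Kiselev and Yao [AKY] single out radial symmetry as a major limitation of [KNRY]. They handle non-radial data and weak reaction for a different, flux-limited model, in which the drift speed is at most one. To our knowledge, no estimate of this kind was known for (1) itself with non-radial data or with weak reaction.

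### New results

**Theorem 1.** *Under (H), with no symmetry assumption and for every $\epsilon>0$,*
$$
\tau\le\frac{24\pi}{1-\alpha}\,\frac{L^2}{\Gamma}+\frac{8}{\log(1+\Lambda)}.
$$

In the regime of [KNRY] the number $\Lambda$ is large. Theorem 1 therefore replaces $\log\gamma$ by a bounded term, which tends to zero as $\Lambda\to\infty$. It holds for targets of any shape and for any fraction $\alpha$, and it needs no condition on $\chi\gamma/\epsilon$.

For $\lambda\le\Gamma$ the second term is of order $\Gamma/\lambda$. The next theorem improves it.

**Theorem 2.** *Assume (H). The constants $C$ below depend only on $\alpha$ and $\|\eta\|_\infty$.*

*(a) With no symmetry assumption,*
$$
\tau\le C\Big(\frac{L^2}\Gamma+\frac{\sqrt\Gamma}\lambda+\Gamma\log\Gamma\Big).
$$

*(b) If the data are radial, then*
$$
\tau\le C\Big(\frac{L^2}\Gamma+\frac{\sqrt\Gamma}\lambda+1\Big).
$$

*(c) If the data are radial, $\int_{B_1}u_0\le M/8$, $\Gamma\ge C$ and $\lambda\ge C\Gamma$, then $\tau\le CL^2/\Gamma$.*

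**Theorem 3.** *Let $M=\int u_0\ge4m$. The constants $c>0$ below depend only on $\alpha$ and $\eta$.*

*(a) If $L\ge8$ and $u_0=0$ on $B_{L/2}$, then, with no symmetry assumption,*
$$
\tau\ge\frac{L^2}{24\,\big(\Gamma+8\log\frac{M}{\alpha m}\big)}.
$$

*(b) Let the data be radial. Suppose that $\eta$ is positive on a closed centred disc carrying more than $1-\alpha$ of its mass. If $\lambda\le c\sqrt\Gamma$, then $\tau\ge c\sqrt\Gamma/\lambda$.*

*(c) If the data are radial and $u_0$ is supported in $B_c$, then $\tau\ge c/\log(M/m)$.*

The target of [KNRY] satisfies the condition in (b). When $\epsilon\ge\chi$ we have $\Lambda=M/m$, so (c) shows that the order $1/\log\Lambda$ in Theorem 1 is attained.

**Corollary 4.** *Assume (H). Let $u_0$ have total mass $M\le e^\Gamma m$ and be supported in $\{L/2\le|x|\le L\}$, where $L^2\ge\Gamma$.*

*(i) If $\lambda\ge\Gamma$, then $\tau\asymp L^2/\Gamma$, with no symmetry assumption.*

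*(ii) If the data are radial and $\eta$ is as in Theorem 3(b), then for every $\lambda>0$,*
$$
\tau\asymp\frac{L^2}{\Gamma}+\frac{\sqrt\Gamma}{\lambda}.
$$

Part (i) follows from Theorems 1 and 3(a). Part (ii) follows from Theorems 2(b), 3(a) and 3(b), since $\sqrt\Gamma/\lambda\lesssim L^2/\Gamma$ when $\lambda>c\sqrt\Gamma$.

So the heuristic reaction time $1/\lambda$ is too small by a factor of order $\sqrt\Gamma$. By Theorem 2(a), non-radial data obey the upper bound in (ii) whenever $\lambda\le(\sqrt\Gamma\log\Gamma)^{-1}$ or $L^2\ge\Gamma^2\log\Gamma$. We do not know whether Theorem 2(b) holds without symmetry for all parameters. The lower bound $\sqrt\Gamma/\lambda$ is proved only for radial data.

The idea behind Theorem 1 is that the drift has divergence $-\chi v$. It can therefore compress $u$ only where $u$ overlaps the target. If $u$ stays more concentrated than diffusion alone permits, it must be reacting.

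## 2. Two linear estimates

By [KNRY, Theorem 3.3], nonnegative data in $L^1\cap H^k$, with integer $k\ge2$, give a global solution in $C([0,\infty);L^1\cap H^k)$. Put
$$
g=\chi v,\qquad\kappa=\epsilon/\chi,\qquad G=-\tfrac1{2\pi}\log|x|,\qquad\Phi=G*g,\qquad b=\nabla\Phi .
$$
Then $\nabla\cdot b=-g$. The function $g$ is nonincreasing in time and supported in $\overline{B_1}$. Both $g$ and $b$ are smooth, and are bounded with all derivatives on bounded time intervals.

For $\kappa'\ge0$ consider the linear equation
$$
\partial_tf=\Delta f-\nabla\cdot(bf)-\kappa'gf.\tag{2}
$$
Solutions with nonzero nonnegative Schwartz data remain Schwartz and become strictly positive. For compactly supported data they have Gaussian decay. This justifies the integrations by parts below. The function $u$ solves (2) with $\kappa'=\kappa$.

In Sections 2–5 we assume (H). Choose a smooth radial cutoff $0\le\zeta\le1$ that equals $1$ on $B_L$ and vanishes for $|x|^2\ge6L^2/5$. Let $p$ solve (2) with $\kappa'=\kappa$ and
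$$
p(0)=p_0:=\zeta u_0\Big/\int\zeta u_0 .
$$
By comparison $Mp\le u$, so
$$
\partial_tg\le-\lambda pg.\tag{3}
$$
Consequently, for all $t$,
$$
\int_0^t\!\!\int gp\le\frac\Gamma\lambda,\qquad 1-\int p(t)=\kappa\int_0^t\!\!\int gp\le\frac mM\le\frac14.\tag{4}
$$

If $|x|\ge1\ge|y|$, then $2x\cdot(x-y)\ge|x-y|^2$. Therefore
$$
x\cdot b(x,t)=-\frac1{2\pi}\int\frac{x\cdot(x-y)}{|x-y|^2}g(y,t)\,dy\le-\nu\qquad(|x|\ge1,\ t\le\tau).\tag{5}
$$
Set
$$
t_1=6L^2/\nu,
$$
which is the first term in Theorem 1. The next lemma uses the mass comparison of [KNRY, §4] and [AKY, §2], with an explicit barrier.

**Lemma 5 (confinement).** *Let $0<\rho\le1$, and suppose that $x\cdot b\le-\nu$ for $|x|\ge\rho$ and $0\le t\le T$. Let $f$ solve (2) with $f(0)=p_0$. Then for $r\ge\rho$ and $t_1\le t\le T$,*
$$
\int_{|x|>r}f(t)\le(r/\rho)^{2-\nu}+2^{-\nu}e^{-r^2/(5t)}.
$$

*Proof.* Let $S(r,t)$ be the left side. Integrating (2) over $\{|x|>r\}$ and using $S_r=-\int_{\partial B_r}f$ gives
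$$
S_t\le S_{rr}+\frac{\nu-1}rS_r\qquad(r>\rho).
$$
With $s=t_1/10$, the function
$$
\bar S=(r/\rho)^{2-\nu}+(1+t/s)^{-\nu/2}\exp\Big(\frac\nu2-\frac{r^2}{4(t+s)}\Big)
$$
solves the corresponding equation, which is the radial heat equation in dimension $\nu$.

We have $\bar S\ge1$ at $r=\rho$. At $t=0$ we have $\bar S\ge 1$ for $r^2\le2\nu s=6L^2/5$, while $S=0$ for larger $r$. The maximum principle gives $S\le\bar S$. For $t\ge10s$, use $e/11<1/4$ and $4(t+s)\le5t$. ∎

In particular, by (5),
$$
\int_{|x|>2}f(t)\le5\cdot2^{-\nu}<0.02\qquad(t_1\le t\le\tau).\tag{6}
$$

For $\kappa'=1$, equation (2) becomes $\partial_tq=\Delta q-b\cdot\nabla q$. The next lemma is a symmetrization estimate of a classical type [ALT]. For divergence-free drifts see [GGL, §4] and [HRR]. We give a proof by the usual splitting method, since we need the case $\nabla\cdot b\le0$.

**Lemma 6 (spreading).** *Let $q\ge0$ be a Schwartz solution of (2) with $\kappa'=1$, starting at time $s$. For $t>0$ and every set $E$ of finite measure,*
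$$
\int_Eq(s+t)\le\big(1-e^{-|E|/(4\pi t)}\big)\int q(s).
$$
*In particular, $\|q(s+t)\|_\infty\le(4\pi t)^{-1}\int q(s)$.*

*Proof.* Shift time so that $s=0$. A star denotes symmetric decreasing rearrangement. Let $H(t)=e^{t\Delta}(q(0)^*)$, which is symmetric decreasing, and let
$$
d(t)=\sup_{|E|<\infty}\Big(\int_Eq(t)-\int_{E^*}H(t)\Big).
$$
Then $d\ge0$ and $d(0)=0$. For integrable $0\le\varphi\le1$, the layer-cake formula gives
$$
\int\varphi\,q(t)\le\int\varphi^*H(t)+d(t).\tag{7}
$$

Let $\psi$ be the flow map of $b$ from time $t$ to time $t+h$, and put $f=q(t)\circ\psi^{-1}$. The Jacobian $J$ of $\psi$ is at most $1$, because $\nabla\cdot b\le0$. The function $\varphi=J\mathbf 1_{\psi^{-1}(E)}$ therefore takes values in $[0,1]$, and its integral is $|E|$. By (7),
$$
\int_Ef=\int\varphi\,q(t)\le\int_{E^*}H(t)+d(t).
$$
Hence (7) also holds with $f$ in place of $q(t)$.

Now take $\varphi=e^{h\Delta}\mathbf 1_E$. The Riesz rearrangement inequality gives $\int_{B_r}\varphi^*\le\int_{B_r}e^{h\Delta}\mathbf 1_{E^*}$ for every $r$. Since $H(t)$ is a positive superposition of indicators of centred discs,
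$$
\int_Ee^{h\Delta}f=\int\varphi f\le\int\varphi^*H(t)+d(t)\le\int_{E^*}H(t+h)+d(t).
$$
Both $q(t+h)$ and $e^{h\Delta}f$ equal $q(t)+h(\Delta q-b\cdot\nabla q)(t)+O(h^2)$ in $L^1$, locally uniformly in $t$. Thus $d(t+h)\le d(t)+O(h^2)$, which forces $d\equiv0$.

Finally, $e^{t\Delta}\mathbf 1_{E^*}$ is largest at the origin, where it equals $1-e^{-|E|/(4\pi t)}$. This proves the first claim. Shrinking $E$ to a point gives the second. ∎

## 3. Proof of Theorem 1

We may assume $\tau>t_1$. Note that $\Lambda=\min\{\kappa,1\}M/m$.

**Case $\Lambda\ge4$.** Let $t\in[t_1,\tau]$ be finite, and let $q$ solve (2) with $\kappa'=1$ and $q(0)=p_0$. Lemma 6 with $E=B_2$, together with (6), gives
$$
\ell:=1-\int q(t)=\int_0^t\!\!\int gq\ \ge\ e^{-1/t}-5\cdot2^{-\nu}\ \ge\ \tfrac12e^{-1/t}.
$$
The last step uses $1/t\le\nu/6$ and $\nu\ge8$.

If $\kappa\ge1$, then $p\le q$, so $1-\int p(t)\ge\ell$. If $\kappa<1$, then $p\ge q$, so $1-\int p(t)=\kappa\int_0^t\!\int gp\ge\kappa\ell$. In both cases (4) gives $\ell\le1/\Lambda$. Hence
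$$
t\le\frac1{\log(\Lambda/2)}\le\frac8{\log(1+\Lambda)}.
$$

**Case $\Lambda<4$.** Since $M\ge4m$, we have $\kappa<1$ and $\Lambda=\lambda/\Gamma$. Suppose $[s,s+1]\subset[t_1,\tau]$. Let $q$ solve (2) with $\kappa'=1$ and $q(s)=p(s)$. Then $q\le p$. Apply Lemma 6 inside $B_2$ and (6) outside it. With (4), this gives
$$
\int_s^{s+1}\!\!\int gp\ge\int p(s)-\int q(s+1)\ge\frac1e\int p(s)-0.02\ge\frac3{4e}-0.02>\frac14 .
$$
By (4) there are at most $4/\Lambda$ non-overlapping such intervals. Therefore
$$
\tau\le t_1+1+\frac4\Lambda\le t_1+\frac8\Lambda\le t_1+\frac8{\log(1+\Lambda)}.\qquad∎
$$

## 4. Proof of Theorem 2(a)

If $\lambda>1$, Theorem 1 gives $\tau\le t_1+C\Gamma$. So assume $\lambda\le1$. Then $\kappa\Gamma=\lambda m/M\le1$.

Fix a finite $T\in(t_1,\tau]$. For $t\in[t_1,T]$ define
$$
W(x,t)=\lambda\int_{t_1}^tp(x,s)\,ds,\qquad j=\nabla p-pb,\qquad D(t)=\int\frac{|j|^2}p,\qquad\mathcal D=\lambda\int_{t_1}^TD\,dt.
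$$
By (3), $g(t)\le g(0)e^{-W(t)}$.

**Step 1: a gradient bound for $W$.** For $K>0$ put $a=e^{-W/K}$ and $A=K(1-a)$. Then $\nabla A=a\nabla W$ and $0\le A\le W$. Since $W_t=\lambda p$ and $\nabla p=j+pb$,
$$
\frac1\lambda\frac d{dt}\int a|\nabla W|^2=\int a\Big(2\nabla W\cdot j-\frac pK|\nabla W|^2\Big)+2\int p\,b\cdot\nabla A .
$$
The first integral is at most $\int Ka|j|^2/p$. In the second we integrate by parts and use $\nabla\cdot b=-g$:
$$
2\int p\,b\cdot\nabla A=2\int Agp-2\int A\big(b\cdot j+p|b|^2\big)\le2\int Wgp+\int\frac A2\,\frac{|j|^2}p .
$$
We have $Ka+A/2\le K$, and
$$
\lambda\int_{t_1}^T\!\!\int Wgp\le\int g(x,0)\int_{t_1}^TWe^{-W}W_t\,dt\,dx\le\Gamma.
$$
Hence, at time $T$,
$$
\int e^{-W/K}|\nabla W|^2\le2\Gamma+K\mathcal D\qquad\text{for every }K>0.\tag{8}
$$

**Step 2: a bound for $\int_{B_2}W$.** In this step $W=W(\cdot,T)$. Let $w_0=\log\frac2{1-\alpha}$. The set $\{W>w_0\}$ carries at most $(1-\alpha)\Gamma/2$ of the mass of $g(T)$. The total mass is at least $(1-\alpha)\Gamma$, and $g\le\Gamma\|\eta\|_\infty$. Therefore
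$$
|\{W\le w_0\}\cap B_1|\ge\frac{1-\alpha}{2\|\eta\|_\infty}.
$$
The function $\omega=2K(1-e^{-W/(2K)})$ lies in $[0,w_0]$ on this set. It satisfies $|\nabla\omega|^2=e^{-W/K}|\nabla W|^2$. The Poincaré–Sobolev inequality on $B_2$ and (8) give
$$
\|\omega\|_{L^4(B_2)}^2\le C\big(w_0^2+\|\nabla\omega\|_2^2\big)\le C(\Gamma+K\mathcal D).
$$
Since $\omega\ge K/2$ where $W>K$,
$$
|\{W>K\}\cap B_2|\le C\big(\Gamma^2K^{-4}+\mathcal D^2K^{-2}\big).
$$
Integrate this over $K\ge\sqrt\Gamma+\mathcal D$, and use the trivial bound $|B_2|$ for smaller $K$. We obtain $\int_{B_2}W\le C(\sqrt\Gamma+\mathcal D)$.

On the other hand, (4) and (6) give $\int_{B_2}W\ge\lambda(T-t_1)/2$. Thus
$$
T-t_1\le C_1\Big(\frac{\sqrt\Gamma}\lambda+\int_{t_1}^TD\,dt\Big).\tag{9}
$$

**Step 3: a bound for $\int D$.** We have $p_t\le\Delta p-b\cdot\nabla p+\Gamma\|\eta\|_\infty p$, and $t_1>1/\Gamma$. Comparison and Lemma 6 on the interval $[t-1/\Gamma,t]$ give $\|p(t)\|_\infty\le C\Gamma$ for $t\ge t_1$. Splitting the convolution at distance $\Gamma^{-1/2}$ then gives $G*p\le C\log\Gamma$.

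The formula for $\Phi$ and (5) give, for $t\le T$,
$$
-\frac\Gamma{2\pi}\log(1+|x|)\le\Phi\le C\Gamma-\nu\log^+|x|.\tag{10}
$$
The usual free energy $F=\int p(\log p-\Phi)$ satisfies
$$
F'=-D+\kappa\int gp\,(\Phi-\log p-1)+\int(G*p)(-g_t).
$$
The time integral of the last term is at most $C\Gamma\log\Gamma$. For the middle term we use $-p(\log p+1)\le kp+e^{-k}$, valid for every $k\ge0$, together with (4), (10) and $\kappa\Gamma\le1$. The result is
$$
\int_{t_1}^TD\,dt\le F(t_1)-F(T)+C\Gamma\log\Gamma+k+e^{-k}(T-t_1).\tag{11}
$$

By (10), $\int e^\Phi\le e^{C\Gamma}$, so Jensen's inequality gives $F(T)\ge-C\Gamma$. By Lemma 5 and $t_1\le L^2$,
$$
\int p(t_1)\log(1+|x|)=\int_0^\infty\Big(\int_{|x|>r}p(t_1)\Big)\frac{dr}{1+r}\le C+C2^{-\nu}L.
$$
Since $\Gamma^22^{-\nu}\le C$, it follows from (10) that $F(t_1)\le C\Gamma+CL^2/\Gamma$.

Choose the constant $k$ so that $C_1e^{-k}\le1/2$, and insert (11) into (9). This gives
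$$
T\le C\Big(\frac{L^2}\Gamma+\frac{\sqrt\Gamma}\lambda+\Gamma\log\Gamma\Big).
$$
As $T\le\tau$ was arbitrary, the proof is complete. ∎

## 5. The radial upper bounds

For radial data, define
$$
\mu(r,t)=\frac1{2\pi}\int_{B_r}g(t),\qquad N(r,t)=\int_{B_r}p(t)+\kappa\int_0^t\!\!\int_{B_r}gp .
$$
Then $x\cdot b=-\mu$. The function $\mu$ is nondecreasing in $r$ and nonincreasing in $t$. Mass balance gives $0\le N\le1$. Integrating (2) over $B_r$ gives
$$
2\pi\,(rp_r+\mu p)=N_t.\tag{12}
$$
If $\phi(t)\ge0$ is continuous and nonincreasing, the second mean value theorem gives
$$
\int_s^T\phi\,N_t\,dt\le\phi(s).\tag{13}
$$

### Proof of Theorem 2(b)

Fix a finite $T\in(t_1,\tau]$. Put
$$
P=2\pi rp,\qquad V=\frac{(\mu-1)_+}r,\qquad\Psi(r,t)=\int_0^rV(r',t)\,dr'.
$$
Both $V$ and $\Psi$ vanish near $r=0$ and are nonincreasing in $t$. Moreover $V_r\le g$ almost everywhere. By (12),
$$
P_r\ge-VP+N_t,\qquad\text{with equality where }\mu\ge1.\tag{14}
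$$
Double integrals below are taken over subsets of $(0,4)\times(0,T)$, with respect to $dr\,dt$. We bound $X=\iint VP$ by treating three regions.

*The region $V>\sqrt\Gamma$.* For $\phi=\min\{V,\sqrt\Gamma\}$, the equality in (14) gives
$$
(\phi P)_r\le gP-\phi VP+\phi N_t .
$$
The integral of the left side over $0<r<4$ is nonnegative. By (4) and (13), $\iint\phi VP\le\Gamma/\lambda+4\sqrt\Gamma$. Hence
$$
\iint_{V>\sqrt\Gamma}VP\le\frac{\sqrt\Gamma}\lambda+4 .
$$

*The region $V\le\sqrt\Gamma$, $\Psi\le1$.* For fixed $r$, the times in this region form an interval $[s,T]$, possibly empty. Integrate $(VP)_r\le gP+VN_t$ over $(0,r)\times(s,T)$. By (3) and (13),
$$
\int_s^T(VP)(r,t)\,dt\le\frac{2\pi\mu(r,s)}\lambda+\Psi(r,s)\le\frac{2\pi(1+4\sqrt\Gamma)}\lambda+1 .
$$

*The region $\Psi>1$.* The function $\phi=\min\{\Psi,1\}$ is positive only where $\mu>1$. So
$$
(\phi P)_r=(\mathbf 1_{\Psi<1}-\phi)VP+\phi N_t .
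$$
Integrating and using (13) gives
$$
\iint_{\Psi>1}VP\le\iint_{\Psi\le1}VP+4 .
$$

Together, the three bounds give $X\le C(1+\sqrt\Gamma/\lambda)$.

Finally, for $0<r<2$, integrate (14) over $(r,r+2)\times(t_1,T)$:
$$
\int_{t_1}^T\big(P(r,t)-P(r+2,t)\big)\,dt\le X+2 .
$$
Integrating in $r$ and using (4) and (6), we obtain
$$
\frac{T-t_1}2\le\int_{t_1}^T\Big(\int_{B_2}p-\int_{B_4\setminus B_2}p\Big)dt\le2X+4.\qquad∎
$$

### Proof of Theorem 2(c)

This is the pass-through idea of [KNRY, §8], with (12) in place of the Harnack inequality.

Suppose $\tau>t_1$. Then $\mu(1,t_1)\ge2\nu$, so there is $\rho\in(0,1)$ with $\mu(\rho,t_1)=\nu$. By the monotonicity of $\mu$, Lemma 5 applies with this $\rho$ and $T=t_1$.

Let $\rho_1=\rho e^{3/\nu}$. For $\rho_1\le r\le1$, Lemma 5 and (4) give
$$
N(r,t_1)\ge\tfrac34-e^{-9/4}-2^{-8}\ge\tfrac58,
$$
while $N(r,0)\le1/8$ by hypothesis.

Let $W=\lambda\int_0^{t_1}p\,dt$. Integrating (12) in time and using $2\pi\mu\le\Gamma$ gives
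$$
2\pi rW_r+\Gamma W\ge\lambda/2\qquad(\rho_1\le r\le1).
$$
Hence $W(r)\ge\frac\lambda{2\Gamma}\big(1-(\rho_1/r)^{\Gamma/(2\pi)}\big)$ on this interval. Since $\Gamma/(2\pi)\ge2\nu$, we get $W\ge\lambda/(4\Gamma)$ for $\rho e^{4/\nu}\le r\le1$.

Split the unit disc at the radii $\rho$ and $\rho e^{4/\nu}$, and use (3) on the outer part:
$$
1-\alpha\le\frac1\Gamma\int g(t_1)\le\frac{1-\alpha}2+\pi\big(e^{8/\nu}-1\big)\|\eta\|_\infty+e^{-\lambda/(4\Gamma)} .
$$
This is impossible when $\Gamma$ and $\lambda/\Gamma$ are large. So $\tau\le t_1$. ∎

## 6. Proof of Theorem 3

We may assume $\tau<\infty$.

### Parts (a) and (c)

Suppose that a continuous function $\varphi(x)\ge0$ satisfies $\Delta\varphi+b\cdot\nabla\varphi\le\beta\varphi$ in distributions, with $\beta\ge0$. For the two choices of $\varphi$ below, testing (1) and applying Gronwall's inequality gives
$$
\int\big(v_0-v(\tau)\big)\varphi=\epsilon\int_0^\tau\!\!\int uv\varphi\le e^{\beta\tau}\int u_0\varphi.\tag{15}
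$$

For (a), put $k=\Gamma+8\log\frac M{\alpha m}$ and
$$
\varphi=\exp\Big(-\frac kL\big(|x|-L/4\big)_+\Big).
$$
This function equals $1$ on the target. Its kink contributes a negative measure to $\Delta\varphi$. For $|x|\ge L/4\ge2$ we have $|b|\le\Gamma/(\pi|x|)\le2k/L$. So we may take $\beta=3k^2/L^2$.

Now (15) gives $\alpha m\le Me^{\beta\tau-k/4}$. Hence $\beta\tau\ge k/8$, that is, $\tau\ge L^2/(24k)$.

For (c), choose $r_1>0$ with $\int_{B_{2r_1}}\eta\le\alpha/2$, and let $u_0$ be supported in $B_{r_1}$. Take $\varphi=\cosh(\sigma|x|)$. The drift points inward, so we may take $\beta=2\sigma^2$. A mass of at least $\alpha m/2$ reacts outside $B_{2r_1}$. So (15) gives
$$
\frac{\alpha m}2\le Me^{2\sigma^2\tau}\,\frac{\cosh(\sigma r_1)}{\cosh(2\sigma r_1)}\le2Me^{2\sigma^2\tau-\sigma r_1}.
$$
Taking $\sigma=r_1/(4\tau)$ yields $\tau\ge r_1^2\big/\big(8\log\frac{4M}{\alpha m}\big)$. Since $M\ge4m$, this proves (c).

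### Part (b)

Now let $p=u/M$ and $W=\lambda\int_0^tp\,ds$, so that $g=\Gamma\eta e^{-W}$ exactly. Identity (12) and the bound $0\le N\le1$ hold for this $p$ as well. Integrating (12) in time gives
$$
W_r=-Q+n,\qquad Q(r,t)=\int_0^t\frac{\mu(r,s)}r\,W_t(r,s)\,ds,\qquad|n|\le\frac\lambda{2\pi r}.\tag{16}
$$
The function $Q$ is nonnegative and nondecreasing in $t$.

By hypothesis there are $r_0\le1$ and $\eta_0>0$ such that $\eta\ge\eta_0$ on $B_{r_0}$ and $\int_{|x|>r_0}\eta<\alpha$. Choose $r_1\in(0,r_0/2)$ and $w\in(0,1)$ with
$$
\int_{|x|<2r_1}\eta+\int_{|x|>r_0}\eta+w<\alpha .
$$
Since $\int\eta\,(1-e^{-W(\tau)})=\alpha$ and $1-e^{-W}\le W$, there is $r_*\in[2r_1,r_0]$ with $W(r_*,\tau)\ge w$.

Put
$$
\delta=\Gamma^{-1/2},\qquad c_1=\min\Big\{\frac w2,\ \frac{\eta_0r_1}{8e^2}\big(1-e^{-w/2}\big)\Big\}.
$$
Take the constant in the hypothesis $\lambda\le c\sqrt\Gamma$ so small that $\lambda\delta\le c_1r_1^2$.

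**Claim.** *If $I=[r-\delta,r]\subset[r_1,r_0]$ and $W(r,\tau)\ge w$, then $W(r-\delta,\tau)\ge W(r,\tau)+c_1$.*

To prove this, note that $\int_I|n|\le c_1$ at all times. By (16), it suffices to show that
$$
Z:=\int_IQ(s,\tau)\,ds\ge2c_1.
$$
This is clear if $Z>1$, so suppose $Z\le1$.

By (16) and the monotonicity of $Q$ in time, the oscillation of $W(\cdot,t)$ on $I$ is at most $2$ for every $t\le\tau$. For $s\in[r-\delta/2,r]$ we have $s\le 1$, and therefore
$$
\frac{\mu(s,t)}s\ge\int_{r-\delta}^{r-\delta/2}\Gamma\eta_0\,e^{-W(s',t)}s'\,ds'\ge\frac{\eta_0r_1}{2e^2}\sqrt\Gamma\,e^{-W(s,t)} .
$$
Also $W(s,\tau)\ge w-c_1\ge w/2$, by (16). Multiplying the last display by $W_t(s,t)$ and integrating in time gives
$$
Q(s,\tau)\ge\frac{\eta_0r_1}{2e^2}\sqrt\Gamma\,\big(1-e^{-w/2}\big)\ge\frac{4c_1}\delta .
$$
Integrating over $s\in[r-\delta/2,r]$ gives $Z\ge2c_1$. This proves the claim.

Apply the claim $\lfloor r_1/\delta\rfloor$ times, starting from $r_*$. We reach a radius in $[r_1,r_0]$ at which
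$$
W(\cdot,\tau)\ge w+c_1\lfloor r_1/\delta\rfloor\ge c_1r_1\sqrt\Gamma .
$$
By (16), for all $s\in[r_1/2,r_1]$,
$$
W(s,\tau)\ge c_1r_1\sqrt\Gamma-\frac\lambda{\pi r_1}\ge\tfrac12c_1r_1\sqrt\Gamma .
$$
Since $\int p\le1$, we conclude that
$$
\lambda\tau\ge\int W(x,\tau)\,dx\ge c\sqrt\Gamma.\qquad∎
$$
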